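\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Local uniformity of the quantization error]
{A short proof of the local uniformity of the quantization error for Ahlfors-David measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A80, 28A78; Secondary 94A15}
\keywords{Quantization error, Ahlfors-David measure, Voronoi partition, covering radius, Gersho's conjecture.}

\begin{abstract}
Let $\mu$ be an Ahlfors-David probability measure on $\mathbb{R}^q$ and let $e_{n,r}(\mu)$ be its $n$th quantization error of order $r>0$. A theorem of Zhu states that the error carried by each Voronoi cell of an $n$-optimal set, and also the difference $e^r_{n,r}(\mu)-e^r_{n+1,r}(\mu)$, are comparable to $\frac1n e^r_{n,r}(\mu)$. We give a short, self-contained proof. It compares the optimal set with the set obtained by moving one of its points to the worst approximated point of the support.
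\end{abstract}

\maketitle

\section{Introduction}
Quantization theory asks how well a probability measure can be represented by finitely many points. See \cite{GL:00} for the mathematical theory and \cite{GN:98} for its origins in signal processing.

Fix $r\in(0,\infty)$ and an arbitrary norm on $\mathbb{R}^q$. We write $d$ for the associated metric, $B(x,\epsilon)$ for closed balls, and $|F|$ for the diameter of a set $F$. For a compactly supported Borel probability measure $\mu$, put
\[
I(\alpha):=\int d(x,\alpha)^r\,d\mu(x),\qquad
e^r_{n,r}(\mu):=\inf\{I(\alpha):\alpha\subset\mathbb{R}^q,\ 1\leq{\rm card}(\alpha)\leq n\}.
\]
The sets attaining this infimum are called $n$-optimal, and $C_{n,r}(\mu)$ is the collection of them. A Voronoi partition for a finite set $\alpha$ is a Borel partition $(P_a)_{a\in\alpha}$ of $\mathbb{R}^q$ such that $d(x,a)=d(x,\alpha)$ for all $x\in P_a$. Given such a partition, put
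\[
I_a(\alpha):=\int_{P_a}d(x,a)^r\,d\mu(x),\qquad
\underline{J}(\alpha):=\min_{a\in\alpha}I_a(\alpha),\qquad
\overline{J}(\alpha):=\max_{a\in\alpha}I_a(\alpha).
\]

For absolutely continuous measures, Gersho's conjecture \cite{Ger:79} predicts that the cells of an $n$-optimal set $\alpha$ carry asymptotically equal shares of the error. Its weak form is $I_a(\alpha)\asymp\frac1n e^r_{n,r}(\mu)$, where $\asymp$ means that the ratio of the two sides lies between two positive constants for all $n\geq1$. Graf, Luschgy and Pag\`es \cite{GLP:12} established the weak form for many absolutely continuous measures. Zhu \cite{Zhu:17} proved it for all $s$-dimensional Ahlfors-David measures, $s>0$. These are the measures $\mu$ for which there are $C_1,C_2,\epsilon_0>0$ with
\begin{equation}\label{ad}
C_1\epsilon^{s}\leq\mu(B(x,\epsilon))\leq C_2\epsilon^{s}
\qquad(x\in K:={\rm supp}(\mu),\ 0<\epsilon<\epsilon_0).
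\end{equation}
They may be singular, and $K$ may be totally disconnected. Later work treats doubling measures on Moran sets \cite{Zhu:19} and the geometric mean error \cite{ZZ:20}. Our purpose is to give a short proof of Zhu's theorem in its full generality.

\begin{theorem}[{\cite[Theorem 1.1]{Zhu:17}}]\label{mthm}
Suppose that the Borel probability measure $\mu$ satisfies \eqref{ad}. Then, uniformly over all $\alpha_n\in C_{n,r}(\mu)$ and all Voronoi partitions for $\alpha_n$,
\[
\underline{J}(\alpha_n)\asymp\overline{J}(\alpha_n)\asymp
e^r_{n,r}(\mu)-e^r_{n+1,r}(\mu)\asymp\frac1n e^r_{n,r}(\mu).
\]
\end{theorem}

\begin{remark}
The proof also shows that every cell has measure $\asymp1/n$ and that the four quantities above are $\asymp n^{-(1+r/s)}$. Thus the estimate $e^r_{n,r}(\mu)\asymp n^{-r/s}$ of \cite[Theorem 12.18]{GL:00}, which is an input in \cite{Zhu:17}, is here a consequence.
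\end{remark}

The only earlier proof of Theorem \ref{mthm} known to us is that of \cite{Zhu:17}. It packs $K$ with balls and bounds the number of optimal points near each ball, by exchanging groups of points for optimal sets of rescaled conditional measures. We need no packing and no auxiliary measures, and we move just one point. Let $\rho$ be the largest distance from a point of $K$ to the optimal set. Adding a point where this distance is attained gains at least a constant times $\rho^{r+s}$. Removing a point $a$ costs at most a constant times $\rho^r\mu(P_a)$. By optimality, every cell then has measure at least a constant times $\rho^s$, and the theorem follows quickly.

Adding and removing points is an established technique. Lemma \ref{add} is a form of the first micro-macro inequality of Graf, Luschgy and Pag\`es, and Lemma \ref{remove} estimates the integral in their second one; see \cite{GLP:08} and \cite[Section 2.1]{GLP:12}. The closest model for our argument is \cite[Section 3]{GLP:12}, which treats absolutely continuous measures with connected support and uses the order of $e^r_{n,r}-e^r_{n+1,r}$, determined beforehand. Choksi and Lu \cite[Section 3]{CL:18} use one-point exchanges for Lebesgue measure on a cube, and find a neighbor of a given point by noting that its cell would otherwise contain too large a ball. For related bounds on covering radii, see \cite{Gr:04,PP:23}. The passage from the measure of a cell to its error is standard (cf.\ \cite[Proposition 12.12]{GL:00}) and occurs in both \cite{GLP:12} and \cite{Zhu:17}.

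We add two observations to these ideas. First, a comparison of measures supplies the neighbor needed in the removal step, with no connectedness assumption. Secondly, if all estimates are made in terms of the unknown radius $\rho$, then no prior asymptotics are needed: the size of $\rho$ is read off afterwards, because the measures of the cells sum to $1$.

\section{Preliminary lemmas}
From now on $\mu$ satisfies \eqref{ad}, and $V_n:=e^r_{n,r}(\mu)$. The lower bound in \eqref{ad} makes $K$ totally bounded, hence compact. The upper bound excludes atoms, so $K$ is infinite. There are constants $c,C>0$ such that
\begin{align}
\mu(B(x,\epsilon))&\geq c\,\epsilon^s\qquad(x\in K,\ 0<\epsilon\leq|K|),\label{low}\\
\mu(B(x,\epsilon))&\leq C\epsilon^s\qquad(x\in\mathbb{R}^q,\ \epsilon>0).\label{up}
\end{align}
Indeed, we may take $c:=C_1\min\{1,\epsilon_0/(2|K|)\}^s$. A ball of radius $\epsilon$ containing some $y\in K$ lies in $B(y,2\epsilon)$, so we may take $C:=2^s\max\{C_2,\epsilon_0^{-s}\}$.

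Optimal sets exist for every $n$. To see this, note that a point at distance more than $|K|$ from $K$ can be replaced by any point of $K$ without increasing $I$. Hence $V_n$ is the infimum of a continuous function over a compact set of $n$-tuples.

Let $n\geq1$ and $\alpha\in C_{n,r}(\mu)$, and let $(P_a)_{a\in\alpha}$ be any Voronoi partition for $\alpha$. Define the covering radius $\rho$, and choose $z\in K$, by
\[
\rho:=\max_{x\in K}d(x,\alpha)=d(z,\alpha).
\]
Since $K$ is infinite, $\rho>0$. Since $P_a\cap K\subset B(a,\rho)$, \eqref{up} gives
\begin{equation}\label{cell}
\mu(P_a)\leq C\rho^s\qquad(a\in\alpha).
\end{equation}

We first estimate the gain from adding $z$. Set $A:=c(2^r-1)3^{-(r+s)}$.

\begin{lemma}\label{add}
For every non-empty $\beta\subset\alpha$, we have $I(\beta)-I(\beta\cup\{z\})\geq A\rho^{r+s}$.
\end{lemma}
\begin{proof}
We have $\rho\leq2|K|$. Otherwise $d(x,\alpha)>|K|\geq d(x,z)$ for all $x\in K$, and $\{z\}$ would be better than $\alpha$. So \eqref{low} applies to $B(z,\rho/3)$. On this ball, $d(x,\beta)\geq2\rho/3$ and $d(x,z)\leq\rho/3$. Adding $z$ increases the distance nowhere, and therefore
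\[
I(\beta)-I(\beta\cup\{z\})\geq\big((2\rho/3)^r-(\rho/3)^r\big)\,c\,(\rho/3)^s=A\rho^{r+s}.\qedhere
\]
\end{proof}

With $\beta=\alpha$, the lemma yields
\begin{equation}\label{gap}
V_n-V_{n+1}\geq A\rho^{r+s}>0.
\end{equation}
As $n$ was arbitrary, the sequence $(V_n)$ is strictly decreasing. Hence ${\rm card}(\alpha)=n$.

Next we estimate the cost of removing a point. Set $\lambda:=(2C/c)^{1/s}$ and $L:=(1+\lambda)^r$.

\begin{lemma}\label{remove}
If $n\geq2$ and $a\in\alpha$, then $I(\alpha\setminus\{a\})-I(\alpha)\leq L\rho^r\mu(P_a)$.
\end{lemma}
\begin{proof}
Note that $\mu(P_a)<1$, since otherwise $V_1\leq I(\{a\})=V_n$. Let $x\in K$. The ball $B(x,\lambda\rho)$ has measure $1$ if $\lambda\rho>|K|$, and otherwise measure at least $2C\rho^s$, by \eqref{low}. In view of \eqref{cell}, its measure exceeds $\mu(P_a)$ in both cases. So it contains a point $y\in K\cap P_b$ for some $b\neq a$, and
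\[
d(x,\alpha\setminus\{a\})\leq d(x,y)+d(y,b)\leq(\lambda+1)\rho.
\]
Outside $P_a$, the distances to $\alpha$ and to $\alpha\setminus\{a\}$ agree. Hence
\[
I(\alpha\setminus\{a\})-I(\alpha)\leq\int_{P_a}d(x,\alpha\setminus\{a\})^r\,d\mu(x)\leq L\rho^r\mu(P_a).\qedhere
\]
\end{proof}

\section{The cells of the $n$-optimal sets for $\mu$}
We now move a point of $\alpha$ to $z$. Set $\kappa:=A/L$.

\begin{lemma}\label{key}
For every $a\in\alpha$, we have $\mu(P_a)\geq\kappa\rho^s$. Consequently,
\begin{equation}\label{radius}
\frac{1}{Cn}\leq\rho^s\leq\frac{1}{\kappa n}.
\end{equation}
\end{lemma}
\begin{proof}
Let $n\geq2$ and $\beta:=\alpha\setminus\{a\}$. The set $\beta\cup\{z\}$ has at most $n$ points, so $I(\beta\cup\{z\})\geq I(\alpha)$. By Lemmas \ref{add} and \ref{remove},
\[
A\rho^{r+s}\leq I(\beta)-I(\beta\cup\{z\})\leq I(\beta)-I(\alpha)\leq L\rho^r\mu(P_a).
\]
For $n=1$ we have $\mu(P_a)=1$, and \eqref{gap} gives $A\rho^{r+s}\leq V_1\leq\rho^r\leq L\rho^r\mu(P_a)$ as well. This proves the first assertion. Summing it and \eqref{cell} over the $n$ cells, we get $n\kappa\rho^s\leq1\leq nC\rho^s$.
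\end{proof}

\section{Proof of Theorem \ref{mthm}}
We keep the above notation, with $\alpha=\alpha_n$, and set $\theta:=(\kappa/(2C))^{1/s}$. Let $a\in\alpha$. By \eqref{up}, the ball $B(a,\theta\rho)$ has measure at most $\kappa\rho^s/2$. By Lemma \ref{key}, the part of $P_a$ outside this ball has measure at least $\kappa\rho^s/2$. Together with \eqref{cell}, this gives
\[
\tfrac12\kappa\theta^r\rho^{r+s}\leq I_a(\alpha)\leq\rho^r\mu(P_a)\leq C\rho^{r+s}.
\]
The average of the $n$ numbers $I_a(\alpha)$ is $V_n/n$, so it obeys the same bounds. By \eqref{radius},
\begin{equation}\label{final}
\underline{J}(\alpha)\asymp\overline{J}(\alpha)\asymp\frac{V_n}{n}\asymp\rho^{r+s}\asymp n^{-(1+r/s)}.
\end{equation}

It remains to treat the error difference. Take $\alpha'\in C_{n+1,r}(\mu)$, with covering radius $\rho'$, and any $a'\in\alpha'$. Using \eqref{gap} for $\alpha$, and Lemma \ref{remove} and \eqref{cell} for $\alpha'$, we obtain
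\[
A\rho^{r+s}\leq V_n-V_{n+1}\leq I(\alpha'\setminus\{a'\})-I(\alpha')\leq LC(\rho')^{r+s}.
\]
By \eqref{radius}, applied to $\alpha$ and to $\alpha'$, both ends are $\asymp n^{-(1+r/s)}$. In view of \eqref{final}, $V_n-V_{n+1}\asymp V_n/n$. All constants depend only on $r,s,c$ and $C$, and the theorem is proved. \qed

\end{document}
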